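\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathcal{T}}
\begin{document}

\title{Precision limits for spin-bath parameters and their near-attainment with a single Hahn-echo pulse}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The correlation time $\tau_c$ and coupling strength $b$ of a spin-bath are commonly extracted from the decoherence of an addressable spin. Time-asymmetric Hahn-echoes were shown in simulations to reduce their uncertainties about threefold, down to a floor set by technical drifts. Here, we determine within a factor of 3 the best precision that any experiment of long total duration $\TT$ can reach. First, we derive a bound on the information that a spin qubit can collect about Gaussian noise with memory. It holds at any coupling strength and for arbitrary pulses, ancillas, measurements and feedback. For a Lorentzian bath it has a closed form, which implies $(\delta\tau_c/\tau_c)^2\ge(2\tau_c/\TT)[1+4/(b\tau_c)^2]$. Second, we prove that, with ideal readout, one free-induction point and one Hahn-echo point give both parameters within a factor of 3 of the bound, for every value of $b\tau_c$. For a slow bath this scheme attains the bound, and its gain over Hahn-echo fitting grows at least in proportion to $T_2/T_2^*$. For a fast bath, the bound on $\tau_c$ is attained by replacing the echo with spin-locking. Finally, we show that randomized referencing removes the floor caused by gain and offset drifts. In the slow-bath limit, a $5\%$ gain drift raises the uncertainties by at most $0.13\%$.
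\end{abstract}
\maketitle

\section{I. Introduction}

Spin qubits in solids, such as nitrogen-vacancy (NV) centers in diamond, lose their coherence mainly through the fluctuating field of the surrounding spins. This spin-bath is often well described by Gaussian noise with a Lorentzian spectrum, specified by a coupling strength $b$ and a correlation time $\tau_c$ \cite{deLange,BarGill}. These two numbers guide the design of decoupling and sensing sequences, and it is useful to know how long their measurement must take.

The parameters can be obtained from free induction decay (FID) and Hahn-echo curves \cite{deLange,Vezvaee}, or from multi-pulse spectroscopy \cite{BarGill}. Farfurnik and Bar-Gill \cite{FB} proposed to record six curves with different positions of a single $\pi$-pulse. For one simulated bath with a $5\%$ noise floor, they found uncertainties more than 3 times smaller than those of Hahn-echo fitting. Their scheme requires $T_2/T_2^*<100$, its uncertainties saturate under averaging, and its distance from the best possible experiment was not determined.

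Existing precision limits do not settle that distance. Zwick \emph{et al.} \cite{Zwick} bounded the error per measurement for one unknown parameter, and measurement times were optimized in Refs.~\cite{Zhang,Varona}. Such per-shot analyses treat repetitions as independent, although a bath with memory correlates them \cite{Wudarski,Kaufmann}. Limits for arbitrary adaptive control are known for Markovian noise \cite{Sekatski,Gardner,Brady,Wang}. Reference~\cite{Wang} also treats power-law spectra under fixed pulse patterns, and lists Lorentzian spectra among the open cases. For correlated noise in discrete time, bounds can be computed numerically \cite{Kurdzialek}. The closest analytical result is that of Ng \emph{et al.} \cite{Ng}. It assumes that the quantum covariance of the probe's coupling operator is stationary and independent of the noise realization, which is true of linear optical systems but generally false for a controlled qubit.

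In this work, we derive an analytical bound that needs neither this assumption nor a Markov or weak-coupling approximation. We then show that a scheme with at most one $\pi$-pulse per shot comes within a factor of 3 of it for every Lorentzian bath, with the correlations between shots included, and that the noise floor can be removed. All numbers below are evaluations of closed-form expressions.

\section{II. Theoretical Framework}
\subsection{a. Noise model and admissible experiments}

In the rotating frame, with $\hbar=1$, the Hamiltonian is
\begin{equation}
H(t)=\tfrac12\eta(t)\sigma_z+H_c(t).
\end{equation}
Here $\eta$ is a stationary zero-mean Gaussian process with correlation function $s(t)=\E[\eta(t)\eta(0)]$, and $\E$ denotes the average. We write $\tilde g(\omega)=\int g(t)e^{i\omega t}dt$, so that the spectrum is $S=\tilde s$. We represent the noise as
\begin{equation}
\eta(t)=\int_{-\infty}^{t}\ell(t-u)\,dB_u,\qquad S=|\tilde\ell|^2,
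\label{eq:noise}
\end{equation}
where $B$ is a Brownian motion. The real function $\ell$ vanishes for $t<0$ and is a sum of $d$ decaying, possibly complex, exponentials for $t>0$. This class includes all finite sums of Lorentzian lines.

An experiment occupies the interval $[0,\TT]$, and may use any pulses, noiseless ancillas, measurements, resets and feedback. The last three can be carried out coherently on ancillas. Every experiment is therefore described by a pure initial state $\psi$, a control $H_c(t)$ that may contain instantaneous gates, and one final measurement $\{M_\nu\}$. None of these depends on $\eta$ or on the unknown parameters. With $U(t)$ the propagator and $U=U(\TT)$, the record $\nu$ has probability
\begin{equation}
p_\nu=\E P_\nu,\qquad P_\nu[\eta]=\langle\psi|U^\dagger M_\nu U|\psi\rangle .
\end{equation}
Let a dot denote the derivative along a smooth one-parameter family of baths. The Fisher information is $F=\sum_\nu\dot p_\nu^2/p_\nu$, and any locally unbiased estimator of a bath parameter $\theta$ obeys the Cram\'er-Rao inequality
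\begin{equation}
\mathrm{Var}\,\hat\theta\ge\dot\theta^2/F .
\label{eq:CR}
\end{equation}

\subsection{b. Information bound under arbitrary control}

Suppose that the change of the spectrum is split into two parts,
\begin{equation}
\dot S=2\,\mathrm{Re}(\tilde k\tilde\ell)+wS .
\label{eq:split}
\end{equation}
The kernel $k(t)$ is real and causal: it is a multiple of $\delta(t)$ plus an integrable function supported on $t>0$. The function $w(\omega)$ is real, even, bounded and square-integrable. We claim that for every such splitting, every experiment and every $\TT$,
\begin{equation}
F\le\TT\left[\sup_\omega|\tilde k|^2+\int_{-\infty}^{\infty}\frac{d\omega}{4\pi}\,w^2\right]+\frac d2\sup_\omega w^2 .
\label{eq:bound}
\end{equation}
Dividing a parameter change into a quantum and a classical part follows Refs.~\cite{Alipour,Ng}. The new ingredient is the causal form of the first part, which makes any assumption on the dynamics of the probe unnecessary.

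To prove Eq.~\eqref{eq:bound}, let $Z(t)=U^\dagger(t)\sigma_zU(t)$ on $[0,\TT]$, and $Z=0$ elsewhere. On this interval $Z(t)$ is Hermitian and unitary, and it depends only on the noise before time $t$. Since $\delta U/\delta\eta(t)=-\frac i2UZ(t)$, the functional derivatives of $P_\nu$ of each order are bounded, and
\begin{equation}
\frac{\delta P_\nu}{\delta\eta(t')}=\mathrm{Im}\langle\Phi_\nu|Z(t')\psi\rangle,\qquad \Phi_\nu=U^\dagger M_\nu U\psi .
\label{eq:first}
\end{equation}
Price's theorem \cite{Price} gives the derivative of a Gaussian average with respect to its covariance:
\begin{equation}
\dot p_\nu=\int_0^{\TT}\!dt\int_0^t\!dt'\;\dot s(t-t')\,\E\frac{\delta^2P_\nu}{\delta\eta(t)\delta\eta(t')} .
\label{eq:price}
\end{equation}
This is linear in $\dot s$. We denote the two parts of Eq.~\eqref{eq:split} in the time domain by $\dot s_1$ and $\dot s_2$, and their contributions by $\dot p_\nu^{(1)}$ and $\dot p_\nu^{(2)}$.

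For the first part, $\dot s_1(t)=(\ell*k)(t)$ when $t>0$. Because $t>t'$ in Eq.~\eqref{eq:price}, the derivative with respect to $\eta(t)$ acts only on $\Phi_\nu$ in Eq.~\eqref{eq:first}. Defining the vector $X(u)=(k*Z\psi)(u)$, we obtain
\begin{align}
\dot p_\nu^{(1)}&=\mathrm{Im}\,\E\int_0^{\TT}\!dt\int_0^t\!du\;\ell(t-u)\Big\langle\frac{\delta\Phi_\nu}{\delta\eta(t)}\Big|X(u)\Big\rangle\nonumber\\
&=\mathrm{Im}\,\E\int_0^{\TT}\!du\,\langle D_u\Phi_\nu|X(u)\rangle .
\end{align}
By Eq.~\eqref{eq:noise}, $D_u=\int_u^{\TT}dt\,\ell(t-u)\,\delta/\delta\eta(t)$ is the derivative with respect to the increment $dB_u$. We now use Gaussian integration by parts (Ref.~\cite{Nualart}, Sec.~1.3). It states that $\E\int\langle D_u\Phi|X(u)\rangle du=\E\langle\Phi|\int X\,dB\rangle$, with an It\^o integral on the right, whenever $\Phi$ and its derivative are bounded and $X(u)$ is square-integrable and depends only on increments before $u$. The last condition holds because $k$ is causal. Hence
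\begin{equation}
\dot p_\nu^{(1)}=\mathrm{Im}\,\E\langle\Phi_\nu|Y\rangle,\qquad Y=\int_0^{\TT}X(u)\,dB_u .
\label{eq:p1}
\end{equation}
The It\^o isometry, followed by Plancherel's theorem for each noise realization, gives
\begin{equation}
\E\|Y\|^2=\E\int_0^{\TT}\|X\|^2du\le\sup_\omega|\tilde k|^2\;\E\int_0^{\TT}\|Z\psi\|^2dt=\TT\sup_\omega|\tilde k|^2 .
\label{eq:Y}
\end{equation}

For the second part, consider the functions $\ell_t(u)=\ell(t-u)$ with $0\le t\le\TT$. Their restrictions to $u<0$ span a space of dimension at most $d$. Let $\Pi$ project onto the direct sum of this space and $L^2[0,\TT]$. Let $\mathsf w$ be the filter with transfer function $w$, and set $A=\Pi\mathsf w\Pi$. Then $\langle\ell_t,A\ell_{t'}\rangle=\dot s_2(t-t')$, and the eigenvalues $A_i$ of $A$ satisfy
\begin{equation}
\sum_iA_i^2\le\mathrm{Tr}(\Pi\mathsf w^2\Pi)\le\TT\int\frac{d\omega}{2\pi}w^2+d\sup_\omega w^2 .
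\label{eq:A}
\end{equation}
The orthonormal eigenfunctions $e_i$ define independent standard normal variables $\xi_i=\int e_i\,dB$. Put $\Lambda=\frac12\sum_iA_i(\xi_i^2-1)$. Two integrations by parts give $\E[\Lambda P_\nu]=\frac12\sum_iA_i\,\E[\partial^2P_\nu/\partial\xi_i^2]$. Since $\partial\eta(t)/\partial\xi_i=\langle\ell_t,e_i\rangle$, this is Eq.~\eqref{eq:price} with $\dot s_2$. Therefore
\begin{equation}
\dot p_\nu^{(2)}=\E[\Lambda P_\nu],\qquad\E\Lambda^2=\tfrac12\sum_iA_i^2 .
\label{eq:p2}
\end{equation}

Adding Eqs.~\eqref{eq:p1} and \eqref{eq:p2}, we have $\dot p_\nu=\mathrm{Re}\,\E\langle\psi|U^\dagger M_\nu U|\Xi\rangle$ with $\Xi=\Lambda\psi-iY$. The Cauchy-Schwarz inequality gives $\dot p_\nu^2\le p_\nu\,\E\langle\Xi|U^\dagger M_\nu U|\Xi\rangle$. Summing over $\nu$,
\begin{equation}
F\le\E\|\Xi\|^2=\E\Lambda^2+\E\|Y\|^2 ,
\end{equation}
where the cross term vanishes because $\langle\psi|Y\rangle$ is real. Together with Eqs.~\eqref{eq:Y}--\eqref{eq:p2}, this proves Eq.~\eqref{eq:bound}.

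A simple special case involves $G(\omega)=\int_0^\infty s(t)e^{i\omega t}dt$. Whenever $\tilde k=\dot G/\tilde\ell$ is admissible, we may take $w=0$ and obtain $F\le\TT\sup_\omega|\dot G|^2/S$. The real part of $G$ sets the relaxation rate of a driven spin, and its imaginary part shifts the Rabi frequency. The bound thus includes the information carried by such shifts, whose importance is known from Markovian thermometry \cite{Sekatski}.

\subsection{c. Explicit limits under a Lorentzian bath}

We now take $s(t)=b^2e^{-|t|/\tau_c}$, with both parameters unknown. We measure time in units of the true $\tau_c$ and define $q=b\tau_c$. Then $d=1$, $\tilde\ell=\sqrt2\,q/(1-i\omega)$ and $S=2q^2/(1+\omega^2)$. If $\ln b^2$ and $\ln\tau_c$ change at rates $\beta$ and $y$,
\begin{equation}
\frac{\dot S}{S}=\beta-y+\frac{2y}{1+\omega^2}.
\end{equation}
For any $a>0$, set $n=(y-\beta)/(1+2a)$ and choose $k(t)=(nq/\sqrt2)[2ae^{-at}-\delta(t)]$ for $t\ge0$. This gives
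\begin{equation}
\tilde k=\frac{nq}{\sqrt2}\,\frac{a+i\omega}{a-i\omega},\qquad
\frac{2\,\mathrm{Re}(\tilde k\tilde\ell)}{S}=\beta-y+\frac{2na^2(1+a)}{a^2+\omega^2},
\end{equation}
so that Eq.~\eqref{eq:split} holds with
\begin{equation}
w=\frac{2y}{1+\omega^2}-\frac{2na^2(1+a)}{a^2+\omega^2}.
\end{equation}
We have $|\tilde k|^2=n^2q^2/2$ and $\int w^2d\omega/4\pi=y^2/2-2ayn+n^2a(1+a)^2/2$. Completing the square in Eq.~\eqref{eq:bound},
\begin{equation}
F\le\frac{\TT}{2}\left(z^2+Rn^2\right)+O(1),\qquad z=y-2an,\qquad R=a(a-1)^2+q^2,
\label{eq:FL}
\end{equation}
where the $O(1)$ term depends neither on $\TT$ nor on the experiment.

We express the uncertainties of a long experiment, in physical units, as
\begin{equation}
\frac{\delta\tau_c}{\tau_c}=\sqrt{\frac{V_\tau\tau_c}{\TT}},\qquad\frac{\delta b}{b}=\frac12\sqrt{\frac{V_b\tau_c}{\TT}}\qquad(\TT\to\infty).
\end{equation}
Equation~\eqref{eq:CR} holds in every direction $(z,n)$. Inserting $\dot\theta=y=z+2an$ or $\dot\theta=\beta=z-n$, and maximizing over the direction, we find for all $a>0$
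\begin{equation}
V_\tau\ge2+\frac{8a^2}{R},\qquad V_b\ge2+\frac2R .
\label{eq:anya}
\end{equation}
The choice $a=1$ is best for $b$, and gives $V_\tau\ge2+8/q^2$. The best choice for $\tau_c$ minimizes $R/a^2$, and is the root $a>1$ of $a^3-a=2q^2$. There $R/a^2=(a-1)(3a-1)/2a$. We conclude that every experiment obeys
\begin{equation}
V_\tau\ge V_\tau^*=\frac{2(a+1)(3a+1)}{(a-1)(3a-1)}\quad(a^3-a=2q^2),\qquad V_b\ge V_b^*=2+\frac{2}{q^2}.
\label{eq:main}
\end{equation}
Since Eq.~\eqref{eq:FL} is locally uniform in the parameters, the van Trees inequality \cite{Gill} extends these limits to biased estimators, as bounds on the worst-case mean-square error in any neighborhood of the true bath.

For a slow bath ($q\to\infty$), both limits tend to 2. This is the known value for a noiseless record of $\eta(t)$ itself \cite{Ng}. For a fast bath ($q\to0$), $V_\tau^*\simeq8/q^2$.

\section{III. Achievable Precision}
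\subsection{a. Two-point extraction in the general regime}

We assume ideal pulses and negligible dead time, and, until Sec.~III\,c, ideal readout. A fraction $\lambda$ of the total time is spent on consecutive FID shots of one duration $T_F=x_F\tau_c$. The rest is spent on consecutive Hahn-echo shots of one duration $T_E=x_E\tau_c$. Combining these two sequences is standard \cite{deLange}; our aim is to establish how close it comes to Eq.~\eqref{eq:main}. As usual in local estimation, the durations are set from a preliminary estimate of the parameters.

The coherences are $W=e^{-\chi}$, with \cite{FB}
\begin{align}
\chi_F&=q^2f(x_F),& f(x)&=x-1+e^{-x},& f'&=1-e^{-x},\nonumber\\
\chi_E&=q^2h(x_E),& h(x)&=x-3+4e^{-x/2}-e^{-x},& h'&=(1-e^{-x/2})^2 .
\end{align}
Each $\ln\chi$ changes at the rate $\beta+\gamma y$, where $\gamma_F=2-xf'/f$ and $\gamma_E=2-xh'/h$. These sensitivities satisfy
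\begin{equation}
0\le\gamma_F\le1,\qquad-1\le\gamma_E\le-1+\tfrac38x_E .
\label{eq:gamma}
\end{equation}
The first pair holds because $f'$ is increasing and concave, with $f'(0)=0$. For the second, note that $h/x^3=\int_0^1du\,(\int_0^{u/2}e^{-xt}dt)^2$ is a positive mixture of decaying exponentials, and hence decreasing and log-convex. Its logarithmic slope, $-(1+\gamma_E)/x$, therefore lies between its initial value $-3/8$ and zero.

We estimate each $\chi$ as $-\ln$ of the mean outcome, and solve
\begin{equation}
\frac{h(T_E/\hat\tau_c)}{f(T_F/\hat\tau_c)}=\frac{\hat\chi_E}{\hat\chi_F},\qquad\hat b^2=\frac{\hat\chi_F}{\hat\tau_c^2f(T_F/\hat\tau_c)} .
\label{eq:est}
\end{equation}
By Eq.~\eqref{eq:gamma}, the first ratio is strictly decreasing for $\hat\tau_c>3T_E/8$, so the solution in that range is unique. The estimates are clipped to a fixed neighborhood of the preliminary values.

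A shot that accumulates the phase $\phi_j$ gives an outcome $m_j=\pm1$ with conditional mean $\cos\phi_j$. Phases $j\ge1$ shots apart have covariance $c_j=c_1e^{-(j-1)x}$, where direct integration gives $c_1=q^2f'^2$ for FID and $c_1=-q^2h'^2$ for the echo. Gaussian averaging, as in Refs.~\cite{Wudarski,Kaufmann}, yields $\mathrm{Var}\,m_j=1-W^2$ and $\mathrm{Cov}(m_0,m_j)=W^2(\cosh c_j-1)$. For a block of $N$ shots, $v=\lim_{N\to\infty}Nx\,\mathrm{Var}(\ln\hat\chi)$ is thus
\begin{equation}
v=\frac{x}{\chi^2}\Big[e^{2\chi}-1+2\sum_{j\ge1}(\cosh c_j-1)\Big]\le\bar v\equiv\frac{x}{\chi^2}\Big[e^{2\chi}-1+\frac{2(\cosh c_1-1)}{1-e^{-2x}}\Big].
\label{eq:v}
\end{equation}
The inequality uses that $\kappa(c)=2(\cosh c-1)/c^2$ increases with $|c|$. Linear error propagation is exact as $\TT\to\infty$, because the outcomes are bounded and exponentially mixing. The covariance between the two block averages is $O(\TT^{-2})$ and does not contribute. With $\Delta=\gamma_F-\gamma_E$, Eq.~\eqref{eq:est} then gives
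\begin{equation}
V_\tau=\frac1{\Delta^2}\Big[\frac{v_F}{\lambda}+\frac{v_E}{1-\lambda}\Big],\qquad
V_b=\frac1{\Delta^2}\Big[\frac{\gamma_E^2v_F}{\lambda}+\frac{\gamma_F^2v_E}{1-\lambda}\Big].
\label{eq:V}
\end{equation}
We write $\bar V$ for these expressions with $v$ replaced by $\bar v$.

We will also need two simpler estimates. For FID, Eq.~\eqref{eq:gamma} gives $c_1/\chi\le2f'/x\le2$, so the correlation term of $\bar v$ is at most $4\kappa(2\chi)\tanh(x/2)/x\le2\kappa(2\chi)$. For the echo, the Cauchy-Schwarz inequality gives $h'\le x(1-e^{-x})/4$, and hence $|c_1|/\chi\le3h'/x\le\frac34(1-e^{-x})$. Its correlation term is then at most $\frac9{16}x\,\kappa(3\chi/4)$. Consequently, for $\chi_E\le1$,
\begin{equation}
\bar v_F\le x_F\frac{e^{2\chi_F}-1}{\chi_F^2}+2\frac{\sinh^2\chi_F}{\chi_F^2},\qquad
\bar v_E\le x_E\Big[\frac{e^{2\chi_E}-1}{\chi_E^2}+0.6\Big].
\label{eq:simple}
\end{equation}

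We now show that for every $q>0$ there are durations for which, with $\lambda=\frac12$,
\begin{equation}
V_\tau\le9V_\tau^*\qquad\text{and}\qquad V_b\le9V_b^*
\label{eq:nine}
\end{equation}
hold simultaneously. For $q^2\le100$ we use the four settings of Table~\ref{tab}. At fixed durations, each $\bar V$ is a positive multiple of $1/q^2$ plus a power series in $q^2$ with nonnegative coefficients. At fixed $a$, the functions $R\bar V_\tau$ and $q^2\bar V_b$ are therefore convex in $q^2$. The corresponding multiples of the lower bounds, $2R+8a^2$ and $2q^2+2$, are linear in $q^2$. It thus suffices to check the two ends of each interval, and there all ratios in the table are below 9.

\begin{table}[h]
\caption{Equations~\eqref{eq:v} and \eqref{eq:V} at the ends of four intervals of $q^2$, for $\lambda=\frac12$. The last two columns are rounded up, and the first row is a limit. For any $a$, $2+8a^2/R\le V_\tau^*$.}
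\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$x_F$&$x_E$&$a$&$\gamma_F$&$\gamma_E$&$q^2$&$\bar v_F$&$\bar v_E$&$\bar V_\tau/(2+8a^2/R)$&$\bar V_b/V_b^*$\\ \hline
2&1.5&1&0.477&$-0.511$&$\to0$&$3.52/q^2$&$18.04/q^2$&5.6&5.2\\
&&&&&1&14.40&21.74&7.5&4.5\\ \hline
1&1&2&0.282&$-0.658$&1&9.42&36.61&8.3&4.0\\
&&&&&5&13.29&9.52&7.9&6.2\\ \hline
0.4&0.7&3&0.125&$-0.754$&5&5.08&14.25&8.1&3.4\\
&&&&&25&7.33&4.74&8.0&5.3\\ \hline
0.1&0.4&5&0.033&$-0.855$&25&3.81&7.86&7.6&3.5\\
&&&&&100&2.77&2.89&4.7&2.6
\end{tabular}
\end{ruledtabular}
\end{table}

For $q^2>100$, we shorten the shots so as to keep the exponents of the last row, $\chi_F\approx0.484$ and $\chi_E\approx0.460$. Then $x_F\le0.1$ and $x_E\le0.4$. Equations~\eqref{eq:gamma} and \eqref{eq:simple} give $\Delta\ge0.85$, $\bar v_F\le2.86$ and $\bar v_E\le3.10$. Hence $V_b\le V_\tau\le16.5$, while both limits exceed 2. This completes the proof of Eq.~\eqref{eq:nine}. No multi-pulse, ancilla-assisted or adaptive experiment can reduce either uncertainty by more than a factor of 3, whatever the bath parameters.

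As an example, take the bath of Ref.~\cite{FB}, with $\tau_c=100\ \mu$s and $b=5\times10^3\ \mathrm{s}^{-1}$, so that $q=\frac12$. The durations $T_F=400\ \mu$s and $T_E=200\ \mu$s give $V_\tau\le134$ and $V_b\le51$, compared with $V_\tau^*\approx40.7$ and $V_b^*=10$. After $\TT=100$ s with ideal readout, the relative uncertainties are $1.2\%$ for $\tau_c$ and $0.35\%$ for $b$. The limits for any experiment are $0.64\%$ and $0.16\%$.

\subsection{b. Saturation of the bound for slow and fast baths}

For a slow bath, fix $\lambda$, $\chi_F$ and $\chi_E\le1$, and let $q\to\infty$. Both $x_F$ and $x_E$ tend to zero, so $\gamma_F\to0$ and $\gamma_E\to-1$. By Eq.~\eqref{eq:simple}, $V_\tau$ and $V_b$ are asymptotically at most $2\sinh^2\chi_F/(\lambda\chi_F^2)$. Taking $\chi_F$ small and $\lambda$ close to 1 gives
\begin{equation}
V_\tau\to2,\qquad V_b\to2 .
\label{eq:slow}
\end{equation}
The two-point scheme therefore attains both limits in Eq.~\eqref{eq:main} as $T_2/T_2^*\to\infty$, the regime excluded in Ref.~\cite{FB}.

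We compare this with the benchmark of that work, a fit to the Hahn-echo curve alone. Suppose that its averaged points are recorded one after another, with any durations and time allocation. For a weighted least-squares fit, the Gauss-Markov theorem in the direction $\beta=y=1$ gives
\begin{equation}
\frac1{V_\tau}\le\sup_x\frac{(1+\gamma_E)^2}{v_E}\le\frac9{64}\sup_x\frac{x\chi_E^2}{e^{2\chi_E}-1},
\end{equation}
where we used Eqs.~\eqref{eq:gamma} and \eqref{eq:v}. For large $q$ the supremum lies at small $x$, where $\chi_E\simeq(x\tau_c/T_2)^3$ with $T_2=(12\tau_c/b^2)^{1/3}$. Since $\chi^{7/3}/(e^{2\chi}-1)<0.157$, we obtain asymptotically $V_\tau\ge45\,\tau_c/T_2=7.5\,(T_2/T_2^*)^2$, with $T_2^*=\sqrt2/b$. By Eq.~\eqref{eq:slow}, the two-point scheme reduces $\delta\tau_c$ by a factor that is asymptotically at least $1.9\,T_2/T_2^*$.

For a fast bath, consider a spin-locking shot \cite{Yan} of duration $x$. The spin is prepared and measured along the drive $H_c=\Omega\sigma_x/2$, and $\Omega=0$ reproduces FID. The Dyson series, which can be differentiated term by term with respect to the bath parameters, gives the flip probability
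\begin{equation}
p=\frac{q^2}{2}\int_0^x(x-t)e^{-t}\cos\Omega t\,dt+O(q^4).
\end{equation}
For a given realization, the flip probability is at most $(\frac12\int|\eta|dt)^2$, whose root-mean-square value is $O(q^2)$. The noise is a reversible Markov process with unit spectral gap, so flips $j$ shots apart have covariance $O(q^4e^{-(j-1)x})$. This is negligible compared with the variance $p(1-p)$. Equation~\eqref{eq:V} therefore applies with $\ln p$ in place of $\ln\chi$ and $v\simeq x/p$. Letting $q\to0$ and then $x\to\infty$,
\begin{equation}
q^2v\to2(1+\Omega^2),\qquad\gamma\to\frac{1-\Omega^2}{1+\Omega^2}.
\end{equation}
We spend one third of the time on FID, and two thirds on spin-locking at the Rabi frequency $\sqrt3/\tau_c$. Then
\begin{equation}
q^2V_\tau\to\frac{6+12}{(3/2)^2}=8,
\end{equation}
which equals the limit in Eq.~\eqref{eq:main}. The bound on $\tau_c$ is thus exact, including its constant, for both slow and fast baths.

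Little is lost by keeping a single pulse. An echo with $x_E=2.4$ has $\gamma_E\approx-0.280$ and $q^2v_E\to2x_E/h(x_E)\approx9.34$. With the best $\lambda$, it gives $q^2V_\tau\approx(\sqrt2+\sqrt{9.34})^2/1.28^2\approx12.2$, an uncertainty $24\%$ above the limit. For $b$, spin-locking at $\Omega=1$ with $\lambda\to0$ gives $q^2V_b\to4$, while the bound is 2. We have not closed this remaining factor of $\sqrt2$ in $\delta b$.

\subsection{c. Removing the floor caused by technical drifts}

The noise floor of Ref.~\cite{FB} is attributed to drifts proportional to the signal, such as laser instabilities. We model the detector reading in time slot $j$ as
\begin{equation}
I_j=o_j+g_j\epsilon_jm_j+\text{readout noise},
\end{equation}
where $\epsilon_j=\pm1$ is set by the phase of the final $\pi/2$-pulse. The offsets $o_j$ and gains $g_j>0$ are unknown. They may vary arbitrarily in time, but do not depend on the bath or on the applied sequence. The readout noise has zero conditional mean and is conditionally independent between slots, and the conditional second moment of $I_j$ is at most $I_0^2$. We denote the mean gain over a block by $\bar g$, and its relative root-mean-square variation by $r$.

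We use a randomized form of standard reference normalization. In each slot, one fair coin selects either the sequence of interest or a reference with no evolution time ($m_j=1$). A second coin selects $\epsilon_j$. The coherence is estimated as
\begin{equation}
\hat W=\sum_{\rm sequence}\epsilon_jI_j\Big/\sum_{\rm reference}\epsilon_jI_j .
\end{equation}
For $N$ slots, the two sums have means $N\bar gW/2$ and $N\bar g/2$, whatever the drift. To leading order, $\hat W/W-1=N^{-1}\sum_j\zeta_j$, where $\zeta_j=2\epsilon_jI_j/(\bar gW)$ in a sequence slot and $\zeta_j=-2\epsilon_jI_j/\bar g$ in a reference slot. Thus $\E\zeta_j^2\le4I_0^2/(\bar gW)^2$.

Given $\eta$, the $\zeta_j$ are independent, with means $(g_j/\bar g)(\cos\phi_j/W-1)$. Distinct slots therefore have covariance $g_jg_{j'}(\cosh c_{|j-j'|}-1)/\bar g^2$. Using $2g_jg_{j'}\le g_j^2+g_{j'}^2$, we find that Eq.~\eqref{eq:v} is replaced by
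\begin{equation}
v\le\frac{x}{\chi^2}\Big[\frac{4I_0^2}{\bar g^2}e^{2\chi}+2(1+r^2)\sum_{j\ge1}(\cosh c_j-1)\Big].
\label{eq:drift}
\end{equation}
As long as $\bar g$ stays bounded away from zero, both uncertainties decrease as $\TT^{-1/2}$ for every bath, with no floor.

In the slow-bath limit, $x\to0$ at fixed $\chi$, and the first term of Eq.~\eqref{eq:drift} vanishes. The argument leading to Eq.~\eqref{eq:slow} then gives, in that limit,
\begin{equation}
V_\tau,\;V_b\le2(1+r^2).
\end{equation}
For $r=5\%$, the uncertainties exceed those of the best drift-free quantum experiment by at most $0.13\%$. This holds for any fixed readout quality, although a poorer readout requires a slower bath before the limit is approached.

\section{IV. Conclusions}

We have bounded the precision with which any experiment on a spin qubit can determine the parameters of a Lorentzian spin-bath [Eq.~\eqref{eq:main}]. The bound is exact for both parameters in the slow limit, and for $\tau_c$ in the fast limit. One FID point and one Hahn-echo point stay within a factor of 3 of it in all regimes. Compared with the asymmetric-echo method of Ref.~\cite{FB}, this scheme uses two points instead of six curves and has no upper limit on $T_2/T_2^*$. With randomized referencing, it also keeps improving under gain and offset drifts.

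These results concern long experiments on one qubit in classical Gaussian noise. The factor of 3 and the fast-bath saturation assume ideal readout and negligible dead time, whereas the lower bounds remain valid without these assumptions. Errors that depend on the sequence itself, such as an imperfect $\pi$-pulse, are not removed by referencing. The exact optimum at intermediate $b\tau_c$, and for $b$ in a fast bath, remains open. Since Eq.~\eqref{eq:bound} covers any finite sum of Lorentzian lines, it can also serve as a benchmark for baths with several spin species.

\begin{thebibliography}{99}
\bibitem{deLange} G. de Lange, Z. H. Wang, D. Rist\`e, V. V. Dobrovitski, and R. Hanson, Science \textbf{330}, 60 (2010).
\bibitem{BarGill} N. Bar-Gill \emph{et al.}, Nat. Commun. \textbf{3}, 858 (2012).
\bibitem{Vezvaee} A. Vezvaee, N. Shitara, S. Sun, and A. Montoya-Castillo, npj Quantum Inf. \textbf{10}, 52 (2024).
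\bibitem{FB} D. Farfurnik and N. Bar-Gill, \emph{Characterizing spin-bath parameters using conventional and time-asymmetric Hahn-echo sequences}, arXiv:1904.01233.
\bibitem{Zwick} A. Zwick, G. A. \'Alvarez, and G. Kurizki, Phys. Rev. Applied \textbf{5}, 014007 (2016); arXiv:1507.03281.
\bibitem{Zhang} Y.-H. Zhang and W. Yang, arXiv:1807.09233.
\bibitem{Varona} S. Varona, M. M\"uller, and A. Bermudez, arXiv:2403.19799.
\bibitem{Wudarski} F. Wudarski, Y. Zhang, A. Korotkov, A. G. Petukhov, and M. I. Dykman, arXiv:2207.01740.
\bibitem{Kaufmann} N. Kaufmann, K. H. Nielsen, E. M. Gonz\'alez-Ruiz, and A. S. S{\o}rensen, arXiv:2604.22368.
\bibitem{Sekatski} P. Sekatski and M. Perarnau-Llobet, Quantum \textbf{6}, 869 (2022); arXiv:2107.04425.
\bibitem{Gardner} J. W. Gardner, S. A. Haine, J. J. Hope, Y. Chen, and T. Gefen, arXiv:2501.03364.
\bibitem{Brady} A. J. Brady, Y.-X. Wang, L. P. Garc\'ia-Pintos, and A. V. Gorshkov, arXiv:2604.14298.
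\bibitem{Wang} Y.-X. Wang, A. J. Brady, F. Belliardo, and A. V. Gorshkov, arXiv:2603.15742.
\bibitem{Kurdzialek} S. Kurdzia{\l}ek, F. Albarelli, and R. Demkowicz-Dobrza\'nski, arXiv:2410.01881.
\bibitem{Ng} S. Ng, S. Z. Ang, T. A. Wheatley, H. Yonezawa, A. Furusawa, E. H. Huntington, and M. Tsang, Phys. Rev. A \textbf{93}, 042121 (2016); arXiv:1603.02137. See also X. Sui and M. Tsang, arXiv:2604.11614.
\bibitem{Alipour} S. Alipour and A. T. Rezakhani, Phys. Rev. A \textbf{91}, 042104 (2015).
\bibitem{Price} R. Price, IRE Trans. Inf. Theory \textbf{4}, 69 (1958).
\bibitem{Nualart} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed. (Springer, Berlin, 2006).
\bibitem{Gill} R. D. Gill and B. Y. Levit, Bernoulli \textbf{1}, 59 (1995).
\bibitem{Yan} F. Yan \emph{et al.}, Nat. Commun. \textbf{4}, 2337 (2013).
\end{thebibliography}

\end{document}
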